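\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\RCA}{\ensuremath{\mathsf{RCA}_0}}
\newcommand{\ADS}{\ensuremath{\mathsf{ADS}}}
\newcommand{\CAC}{\ensuremath{\mathsf{CAC}}}
\newcommand{\SCAC}{\ensuremath{\mathsf{SCAC}}}
\newcommand{\WKL}{\ensuremath{\mathsf{WKL}}}
\newcommand{\WWKL}{\ensuremath{\mathsf{WWKL}}}
\newcommand{\Prod}{\ensuremath{\mathsf{ProdWQO}}}
\newcommand{\Forb}{\mathrm{Forb}}
\newcommand{\res}{{\upharpoonright}}

\title{Separating \ADS{} from \CAC{} for posets of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Lerman, Solomon and Towsner \cite{LST} proved that the ascending or descending sequence principle $\ADS$ does not imply the chain-antichain principle $\CAC$, or even its stable form. Their counterexample is a generic poset, so one may ask how complicated a poset has to be before $\ADS$ fails to solve it. We show that the counterexample can be series-parallel, and that this is optimal: $\ADS$ proves $\CAC$ for the posets omitting a finite poset $P$ if and only if $P$ is series-parallel. We also find a sharp threshold, in terms of dimension, when weak K\"onig's lemma is available.

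Implications are over $\RCA$; see \cite{Sim} for reverse mathematics and \cite{Tro} for finite posets. We write $\WKL$ for weak K\"onig's lemma and $\WWKL$ for its restriction to trees of positive measure. For sets of numbers, $F<G$ means that $x<y$ for all $x\in F$ and $y\in G$.

\medskip
\noindent(\ADS) Each infinite linear order has an infinite ascending sequence or an infinite descending sequence.

\medskip
\noindent(\CAC) Each infinite poset has a \emph{solution}, that is, an infinite chain or an infinite antichain.

\medskip
A poset is \emph{stable} if each element is either below almost all elements or incomparable with almost all elements, or if the dual poset has this property. The restriction of $\CAC$ to stable posets is $\SCAC$.

\begin{defn}
Subposets are always induced, and finite posets are nonempty. A poset \emph{omits} $P$ if it has no subposet isomorphic to $P$. Let $\Forb(P)$ be the class of finite posets omitting $P$. A class $\mathcal C$ of finite posets is \emph{hereditary} if it is closed under isomorphisms and subposets. We write $\CAC(\mathcal C)$ and $\SCAC(\mathcal C)$ for the restrictions of $\CAC$ and $\SCAC$ to posets whose finite subposets all lie in $\mathcal C$.
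\end{defn}

\begin{defn}
Let $\mathbf N$ be the four element poset whose only relations are $a\prec b$, $c\prec b$ and $c\prec d$. A poset is \emph{series-parallel} if it omits $\mathbf N$. The \emph{dimension} of a finite poset is the least number of linear orders whose intersection is its order.
\end{defn}

Write $P\parallel Q$ for the disjoint union and $P\oplus Q$ for the sum in which all of $P$ is below all of $Q$. It is classical that the finite series-parallel posets are exactly those built from the one point poset $\mathbf 1$ by these two operations, and that they have dimension at most $2$.

The separation in \cite{LST} answered a question of Hirschfeldt and Shore \cite{HS}. Patey \cite{Pat} simplified the proof and made the counterexample computable. Towsner \cite{Tow} strengthened the result using the following consequence of $\CAC$. A color $i$ is \emph{transitive} for $c$ if $c(x,y)=c(y,z)=i$ implies $c(x,z)=i$ for $x<y<z$.

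\medskip
\noindent(\Prod) If colors $1$ and $2$ are transitive for $c:[\mathbb N]^2\to\{0,1,2\}$, then some infinite set avoids one of these two colors.

\medskip
He showed that $\ADS+\WKL$ does not imply the stable form of $\Prod$, and that $\Prod+\WKL$ does not imply $\SCAC$. None of these results restricts the finite subposets of the counterexample. In the positive direction, Cervelle, Gaudelier and Patey \cite{CGP} proved that $\ADS$ implies $\CAC$ for trees. Our first two theorems close the gap between that implication and the separation in \cite{LST}. They are proved in Sections \ref{sec:sp} and \ref{sec:pos}.

\begin{thm}\label{thm:sp}
There are a computable stable series-parallel poset $M$ and a Turing ideal $\mathcal I$ such that $(\omega,\mathcal I)$ satisfies $\ADS+\WWKL$ and $\mathcal I$ contains no solution to $M$.
\end{thm}

\begin{thm}\label{thm:pos}
For each finite series-parallel poset $P$, $\ADS$ implies $\CAC(\Forb(P))$.
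\end{thm}

\begin{cor}\label{cor:class}
For a hereditary class $\mathcal C$, the following are equivalent.
\begin{enumerate}
\item[(1)] Some finite series-parallel poset is not in $\mathcal C$.
\item[(2)] Every $\omega$-model of $\ADS$ satisfies $\CAC(\mathcal C)$.
\item[(3)] Every $\omega$-model of $\ADS+\WWKL$ satisfies $\SCAC(\mathcal C)$.
\end{enumerate}
Moreover, $\ADS$ implies $\CAC(\Forb(P))$ if and only if $P$ is series-parallel.
\end{cor}

\begin{proof}
If $P\notin\mathcal C$ then $\mathcal C\subseteq\Forb(P)$, so Theorem \ref{thm:pos} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial, and Theorem \ref{thm:sp} gives (3)$\Rightarrow$(1). The last statement follows in the same way, because the poset $M$ omits every $P$ which contains $\mathbf N$.
\end{proof}

We cannot replace $\WWKL$ by $\WKL$ in Theorem \ref{thm:sp}, because of the following standard argument.

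\begin{prop}\label{prop:dim}
For each $d$, $\ADS+\WKL$ implies $\CAC$ for posets whose finite subposets have dimension at most $d$.
\end{prop}

\begin{proof}
By $\WKL$, such a poset is the intersection of $d$ linear orders. Applying $\ADS$ $d$ times gives an infinite set on which each of these orders agrees with $<$ or with $>$. This set is a chain or an antichain.
\end{proof}

Our third theorem says that no growth of the dimension, however slow, can be allowed in this proposition.

\begin{defn}
For $h:\omega\to\omega$, let $\mathcal D_h$ be the class of finite posets in which every subposet $X$ has dimension at most $h(|X|)$. To \emph{substitute} posets $Q_x$ into a poset $Q$ is to replace each $x\in Q$ by $Q_x$, ordering points from different $Q_x$ as in $Q$. A finite poset is \emph{tree-like} if it is obtained by iterated substitution from subposets of finite posets with acyclic cover graphs.
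\end{defn}

\begin{thm}\label{thm:wkl}
Let $h\geq3$ be nondecreasing and unbounded. There are a stable poset $M\leq_T h$ whose finite subposets lie in $\mathcal D_h$ and a Turing ideal $\mathcal I$ containing $M$ such that $(\omega,\mathcal I)$ satisfies $\ADS+\WKL$ and $\mathcal I$ contains no solution to $M$. Furthermore, whenever $h(n)=3$, every $n$ element subposet of $M$ is tree-like.
\end{thm}

The proof is in Section \ref{sec:wkl}. In both Theorem \ref{thm:sp} and Theorem \ref{thm:wkl}, $M$ is given by color $1$ of a stable instance of $\Prod$. The order given by color $2$ obeys the same restrictions, and every infinite set in $\mathcal I$ has pairs of all three colors. So Theorem \ref{thm:wkl} also strengthens Towsner's separation of $\ADS+\WKL$ from $\Prod$.

\begin{cor}\label{cor:h}
Let $h\geq 3$ be nondecreasing. Then $\CAC(\mathcal D_h)$ holds in every $\omega$-model of $\ADS+\WKL$ if and only if $h$ is bounded.
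\end{cor}

\begin{proof}
Combine Proposition \ref{prop:dim} and Theorem \ref{thm:wkl}.
\end{proof}

\begin{cor}\label{cor:five}
If $P$ is not tree-like, then $\ADS+\WKL$ does not imply $\SCAC(\Forb(P))$. The smallest posets $P$ for which this implication fails have five elements.
\end{cor}

\begin{proof}
For the first statement, apply Theorem \ref{thm:wkl} with $h(|P|)=3$. A poset with at most four elements is either series-parallel or $\mathbf N$, so it is covered by Theorem \ref{thm:pos} or by Proposition \ref{prop:dim} with $d=2$.

Now let $P$ be generated by $x\prec y\prec z$, $x\prec v$, $u\prec v$ and $u\prec z$. Its incomparability graph is the path $x,u,y,v,z$, so $P$ is not a nontrivial substitution. Suppose $P$ were a subposet of a poset with acyclic cover graph. Then $y$ would lie on the unique path from $x$ to $z$, and therefore on the upward path from $x$ to $v$, from $u$ to $v$, or from $u$ to $z$. This gives $y\preceq v$ or $u\preceq y$, both false. So $P$ is not tree-like.
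\end{proof}

\begin{cor}
$\CAC$ for posets whose finite subposets have dimension at most $2$ lies strictly between $\ADS$ and $\CAC$.
\end{cor}

\begin{proof}
It implies $\ADS$, as we see by intersecting a given linear order with $<$. The converse fails by Theorem \ref{thm:sp}. It does not imply $\CAC$, since it follows from $\ADS+\WKL$ and $\CAC$ does not.
\end{proof}

\section{$\ADS$ does not imply $\SCAC$ for series-parallel posets}\label{sec:sp}

\subsection{Outline}

As in \cite{LST}, we build a poset with a genericity property and then add solutions to linear orders while preserving that property. The property is a variant of Towsner's \cite{Tow}: the schemes and tests below are essentially his requirements. The new point is that very few schemes are needed. We reduce the preservation step to a finite game, and we show that the game can be won using only rooted forests. The ground construction then produces a poset assembled from forests by substitution.

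\begin{defn}
A \emph{pattern} is a coloring $p:[D]^2\to\{0,1,2\}$, with $D$ an initial segment of $\omega$, for which colors $1$ and $2$ are transitive. For $i=1,2$, the \emph{$i$-th order} of $p$ puts $x$ below $y$ when $x<y$ and $p(x,y)=i$. A pattern $c$ on $\omega$ is \emph{stable} if $\lambda(x)=\lim_y c(x,y)$ exists for all $x$. We call $\lambda$ the \emph{limit} of $c$.
\end{defn}

Both orders of a stable pattern are stable posets. Copies of patterns are always taken to preserve $<$. If $p$ is a pattern on $\{0,\dots,k\}$, the \emph{substitution} $p[q_0,\dots,q_k]$ places copies of the finite patterns $q_i$ on consecutive intervals $J_0<\dots<J_k$ and uses color $p(i,j)$ between $J_i$ and $J_j$. It is a pattern, and its orders are the corresponding substitutions of posets.

\begin{defn}
A \emph{scheme} is a nonempty finite tree $S\subseteq\omega^{<\omega}$ together with a pattern $p_\alpha$ on $\{0,\dots,|\alpha|\}$ for each $\alpha\in S$, such that $p_\beta$ extends $p_\alpha$ whenever $\beta$ extends $\alpha$. For $i<|\alpha|$ we put $d_\alpha(i)=p_\alpha(i,|\alpha|)$. The \emph{height} of $S$ is the greatest length of a node.

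An \emph{$S$-test} is a nonempty set $W$ of finite sequences
\[
\nu=\langle(a_i,F_i,w_i):i<k\rangle,
\]
closed under initial segments, where $\alpha_\nu=\langle a_i:i<k\rangle\in S$, each $F_i$ is a finite set of numbers, and each $w_i$ codes auxiliary data.
\end{defn}

\begin{defn}
Fix $\lambda:\omega\to\{0,1,2\}$ and an $S$-test $W$, and let $\nu\in W$ be as above.
\begin{itemize}
\item $\nu$ is \emph{correct} if $\lambda$ is constantly $d_{\alpha_\nu}(i)$ on $F_i$ for each $i<k$.
\item $\nu$ is \emph{extendible} if for every $t$ it has an immediate successor in $W$ whose last set is $>t$.
\item $\lambda$ \emph{passes} $W$ if some correct $\nu\in W$ is not extendible.
\end{itemize}
For a family $\mathcal S$ of schemes, $\lambda$ is \emph{$\mathcal S$-generic over $Z$} if it passes every $Z$-c.e.\ $S$-test with $S\in\mathcal S$.
\end{defn}

The three \emph{one step schemes} have nodes $\langle\rangle$ and $\langle0\rangle$, with $d_{\langle0\rangle}(0)$ equal to $0$, $1$ or $2$.

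\begin{lem}\label{lem:nosol}
Suppose $\mathcal S$ contains the one step schemes and the limit $\lambda$ of a stable pattern $c$ is $\mathcal S$-generic over $Z$. Then every infinite $H\leq_T Z$ has pairs of all three colors. In particular, $Z$ computes no solution to either order of $c$.
\end{lem}

\begin{proof}
Fix a color $i$. The empty sequence and the sequences $\langle(0,\{x\},0)\rangle$ with $x\in H$ form a test for the corresponding one step scheme. The empty sequence is extendible, so one of the others is correct. Thus $\lambda(x)=i$ for some $x\in H$, and $c(x,y)=i$ for almost all $y\in H$.
\end{proof}

\subsection{Iteration forcing}

Given schemes $S^0$ and $S^1$, two players, Builder and Orderer, construct a pattern $r$, a linear order $\lhd$ on its domain, and a collection of threads. For $j\in\{0,1\}$, a \emph{$j$-thread} of length $k$ has the form $(u_0,\dots,u_{k-1};\alpha)$, where $u_0<\dots<u_{k-1}$ and $\alpha\in S^j$ has length $k$. At the start there are two threads, the empty $0$-thread and the empty $1$-thread. Round $v=0,1,\dots$ has three steps.
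\begin{enumerate}
\item Builder extends $r$ to a pattern on $\{0,\dots,v\}$. An existing thread $(u_0,\dots,u_{k-1};\alpha)$ is \emph{held} if $r(u_i,v)=d_\alpha(i)$ for all $i<k$.
\item Orderer inserts $v$ into $\lhd$. A held $j$-thread is \emph{hit} if it is empty, or $j=0$ and $u_{k-1}\lhd v$, or $j=1$ and $v\lhd u_{k-1}$.
\item For each hit $j$-thread, Orderer must choose an immediate successor $\beta$ of $\alpha$ in $S^j$. This creates the $j$-thread $(u_0,\dots,u_{k-1},v;\beta)$. Old threads are kept.
\end{enumerate}
Builder wins if Orderer is eventually unable to complete a round. Orderer has finitely many options in each round. So a winning strategy for Builder determines a scheme: its nodes are the legal sequences $\gamma$ of moves by Orderer, and $p_\gamma$ is the pattern after Builder's reply to $\gamma$.

\begin{defn}
A family $\mathcal S$ is \emph{closed} if for all $S^0,S^1\in\mathcal S$, Builder has a winning strategy whose scheme is in $\mathcal S$.
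\end{defn}

With $Z$ fixed, an \emph{oracle $S$-test} assigns to each finite sequence $\sigma$ an $S$-test $W[\sigma]$, uniformly $Z$-c.e.\ and increasing as $\sigma$ is extended. Put $W[G]=\bigcup_nW[G\res n]$. There are countably many oracle tests, and every $Z\oplus G$-c.e.\ test has the form $W[G]$.

\begin{lem}\label{lem:ads}
Let $\mathcal S$ be closed and let $\lambda$ be $\mathcal S$-generic over $Z$. Every $Z$-computable linear order $<_L$ on $\omega$ has an infinite ascending or descending sequence $G$ such that $\lambda$ is $\mathcal S$-generic over $Z\oplus G$.
\end{lem}

\begin{proof}
By \cite[Lemma 2.2]{LST}, either there is a $Z$-computable such sequence, and we are done, or $\omega$ splits into nonempty sets $V_0<_LV_1$ such that $V_0$ has no $<_L$-maximum and $V_1$ has no $<_L$-minimum. Call a finite sequence \emph{$0$-good} if it is ascending and lies in $V_0$, and \emph{$1$-good} if it is descending and lies in $V_1$. A condition is a pair $(\sigma^0,\sigma^1)$ with $\sigma^j$ $j$-good. Both components can always be lengthened, so a sufficiently generic sequence of conditions yields an ascending $G^0$ and a descending $G^1$.

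Fix a condition $(\sigma^0,\sigma^1)$ and oracle $S^j$-tests $W^j$, where $S^0,S^1\in\mathcal S$. We show that some extension forces $\lambda$ to pass $W^0[G^0]$ or $W^1[G^1]$. This suffices: once every pair is handled, $\lambda$ cannot fail a test relative to $G^0$ and also one relative to $G^1$.

Suppose there is no such extension. Then the following holds for both $j$, since a counterexample $\sigma$ would force $\nu$ to be nonextendible.
\begin{itemize}
\item[$(*)$] For each $j$-good $\sigma$ extending $\sigma^j$, each correct $\nu\in W^j[\sigma]$ and each $t$, there are a $j$-good $\sigma'$ extending $\sigma$ and an immediate successor $\nu'\in W^j[\sigma']$ of $\nu$ whose last set is $>t$.
\end{itemize}

Let $T\in\mathcal S$ be the scheme of a winning strategy for $S^0,S^1$. We define a $Z$-c.e.\ $T$-test $U$. Put $\langle(a_u,F_u,w_u):u<v\rangle$ in $U$ if $\gamma=\langle a_u:u<v\rangle\in T$ and each $w_u$ codes a number $z_u$ and a pair $(\sigma_\theta,\nu_\theta)$ for every thread $\theta$ created in round $u$ of the play $\gamma$, subject to three conditions. In the last two, $\theta=(u_0,\dots,u_{k-1};\alpha)$ ranges over the nonempty $j$-threads.
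\begin{itemize}
\item[(U1)] The map $u\mapsto z_u$ embeds $\lhd$ in $<_L$.
\item[(U2)] $\sigma_\theta$ extends $\sigma^j$. If $j=0$, it is ascending with all entries $<_Lz_{u_{k-1}}$. If $j=1$, it is descending with all entries $>_Lz_{u_{k-1}}$.
\item[(U3)] $\nu_\theta\in W^j[\sigma_\theta]$, $\alpha_{\nu_\theta}=\alpha$, and the $i$-th set of $\nu_\theta$ is contained in $F_{u_i}$ for each $i<k$.
\end{itemize}
For the empty $j$-thread, let $\sigma_\theta=\sigma^j$ and let $\nu_\theta$ be empty.

We claim that every correct $\mu\in U$ is extendible, which contradicts genericity. Let $\mu$ have length $v$, fix $t$, and let Builder move in round $v$. Correctness of $\mu$ says that $\lambda$ is constantly $r(u,v)$ on $F_u$ for each $u<v$. By (U3), $\nu_\theta$ is then correct for every held thread $\theta$. Call a $j$-thread \emph{true} if it is empty or $z_{u_{k-1}}\in V_j$. By (U2), $\sigma_\theta$ is $j$-good for every true $j$-thread. So $(*)$ supplies a pair $(\sigma'_\theta,\nu'_\theta)$ for each thread that is both held and true.

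Choose $z_v\in V_0$ to be $<_L$-above all elements of $V_0$ that occur among the $z_u$ or in the sequences $\sigma'_\theta$. Let Orderer insert $v$ as (U1) dictates. The hit threads are exactly those that are held and true. For each of them let Orderer choose $\beta=\alpha_{\nu'_\theta}$, and attach $(\sigma'_\theta,\nu'_\theta)$ to the new thread. Let $F_v$ be the union of the last sets of the $\nu'_\theta$. This is a legal move, (U1)--(U3) persist, and $F_v>t$. The claim follows.
\end{proof}

\begin{lem}\label{lem:random}
If $\lambda$ is $\mathcal S$-generic over $Z$, then it is $\mathcal S$-generic over $Z\oplus Y$ for almost every $Y\in2^\omega$.
\end{lem}

\begin{proof}
Let $W$ be an oracle $S$-test, where $S\in\mathcal S$ has height $\ell$ and $b$ nodes, and put $\delta_k=(2b)^{-k}$. Suppose the Borel class $\mathcal N$ of those $Y$ for which $\lambda$ does not pass $W[Y]$ has positive measure. By the Lebesgue density theorem, $\mathcal N$ has relative measure greater than $1-\delta_\ell/2$ above some string $\rho_0$. All measures below are relative to $\rho_0$.

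Define a $Z$-c.e.\ $S$-test $U$ by requiring each $w_u$ to list finitely many pairs $(\rho,\nu)$ as follows. The strings $\rho$ extend $\rho_0$ and together cover measure at least $\delta_{u+1}$. For each pair, $\nu\in W[\rho]$, $\alpha_\nu=\langle a_0,\dots,a_u\rangle$, and the $i$-th set of $\nu$ is contained in $F_i$ for $i\leq u$. To the empty sequence we assign the list containing only $(\rho_0,\langle\rangle)$.

Let $\mu\in U$ be correct of length $k$, and fix $t$. Every $\nu$ in its last list is correct, and the strings of that list cover a part of $\mathcal N$ of measure greater than $\delta_k/2$. For each $Y$ in this part, $W[Y]$ contains an immediate successor of a listed $\nu$ with last set $>t$. Some one successor of $\alpha_\mu$ in $S$ occurs in this way for a class of $Y$ of measure greater than $\delta_{k+1}$. Finitely many of the witnessing pairs then cover measure at least $\delta_{k+1}$. They give a successor of $\mu$ whose last set, the union of their last sets, is $>t$. So $\lambda$ does not pass $U$, a contradiction.
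\end{proof}

\subsection{Ground construction}

Generic patterns are obtained by a finite injury argument, as in \cite{Pat,Tow}. What matters here is the finite structure that the argument produces.

\begin{lem}\label{lem:ground}
Let $\mathcal S$ be a nonempty $Z$-c.e.\ family of schemes. There is a stable pattern $c\leq_TZ$ whose limit is $\mathcal S$-generic over $Z$, and whose restriction to each finite initial segment is obtained by iterated substitution from constantly $0$ patterns and the patterns occurring in members of $\mathcal S$.
\end{lem}

\begin{proof}
List the pairs $(S_e,W_e)$, where $S_e\in\mathcal S$ and $W_e$ is a $Z$-c.e.\ $S_e$-test. At each stage, requirement $e$ has a sequence $\nu_e\in W_e$, of length $k$ say, and markers $t_0<\dots<t_k$. The $i$-th set of $\nu_e$ is contained in $[t_i,t_{i+1})$, which we call the $i$-th \emph{interval} of $e$. Initially each requirement has the empty sequence and the single marker $0$.

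At stage $s$, first define $c(x,s)$ for $x<s$. If $x$ is in the $i$-th interval of $e$, put $c(x,s)=d_{\alpha_{\nu_e}}(i)$. If $x$ is in no interval, put $c(x,s)=0$. Then look for the least $e\leq s$ such that an immediate successor of $\nu_e$ with last set contained in $[t_k,s]$ has appeared in $W_e$. If there is one, $e$ \emph{acts}: it adopts this successor and adds the marker $s+1$, and every $e'>e$ restarts with the empty sequence and the single marker $s+1$. The first marker of $e+1$ is always the last marker of $e$, so the intervals are disjoint.

Since $S_e$ is finite, each requirement acts finitely often, by induction on $e$. Once $x$ lies in an interval of $e$, it always lies in an interval of some $e'\leq e$. Hence $\lim_sc(x,s)$ exists. The final value of $\nu_e$ is correct for this limit. It is not extendible, since otherwise $e$ would act again.

For the last assertion, fix $B$. Suppose $a\leq b\leq B$, that $e$ has the single marker $a$ at the start of stage $a$, and that no $e'<e$ acts at a stage in $[a,b)$. We show by downward induction on $e$ that $c\res[a,b]$ has the required form. If $e>B$, it is constantly $0$. Otherwise, let $e$ have markers $a=t_0<\dots<t_k$ and node $\alpha=\alpha_{\nu_e}$ at the start of stage $b$. Put $J_i=[t_i,t_{i+1})$ for $i<k$ and $J_k=[t_k,b]$. At the start of any stage $y\in J_j$, the node of $e$ is $\alpha\res j$. So for $i<j$ and $x\in J_i$ we have $c(x,y)=d_{\alpha\res j}(i)=p_\alpha(i,j)$. That is,
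\[
c\res[a,b]=p_\alpha[\,c\res J_0,\dots,c\res J_k\,].
\]
Each $J_i$ satisfies the hypothesis for $e+1$, which completes the induction. The case $e=a=0$ gives the assertion, and shows in particular that $c$ is a pattern.
\end{proof}

\subsection{Winning with forests}

\begin{defn}
A \emph{diagram} is a finite graph $G$ on an initial segment of $\omega$, with edges directed from smaller to larger vertices and colored $1$ or $2$, which has at most one directed path between any two vertices. Its pattern $p_G$ gives $x<y$ color $i\in\{1,2\}$ if there is a directed path from $x$ to $y$ all of whose edges have color $i$, and color $0$ otherwise.

A \emph{forest} is a diagram in which each vertex has at most one outgoing edge. Its \emph{roots} are the vertices with none. Let $\mathcal F$ be the family of schemes in which each $p_\alpha$ is the pattern of a forest $G_\alpha$.
\end{defn}

A forest is determined by its pattern, since the edge leaving $x$ goes to the least $y>x$ with $p_G(x,y)\neq0$. So $G_\alpha$ is an initial part of $G_\beta$ whenever $\beta$ extends $\alpha$.

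To stay within forests, Builder must avoid giving a vertex a second outgoing edge. This leads to a version of the labeling proof of the Erd\H{o}s--Szekeres theorem in which each vertex may be used only once. In round $v$ of the \emph{label game}, Builder chooses disjoint sets $C_0$ and $C_1$ of earlier, unused vertices, which thereby become used. Orderer inserts $v$ into $\lhd$, and $v$ receives the labels
\begin{align*}
k_0(v)&=1+\max\{k_0(u):u\in C_0,\ u\lhd v\},\\
k_1(v)&=1+\max\{k_1(u):u\in C_1,\ v\lhd u\},
\end{align*}
where $\max\emptyset=0$.

\begin{lem}\label{lem:label}
For all $K_0,K_1\geq1$, Builder can force, in a bounded number of rounds, a vertex with $k_0\geq K_0$ or $k_1\geq K_1$.
\end{lem}

\begin{proof}
Fix $K_1$ and use induction on $K_0$, the case $K_0=1$ being trivial. Suppose a strategy $\Sigma$ succeeds for $K_0=K$ within $n$ rounds. Builder can run $\Sigma$ at any time on fresh vertices, stopping at its first success. He can also add vertices from outside the run to the sets prescribed by $\Sigma$, since this can only increase labels.

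Suppose Orderer never allows $k_0\geq K+1$ or $k_1\geq K_1$. Then each run of $\Sigma$ ends with an unused vertex having $k_0=K$. We show by induction on $l\geq1$ that for every $m$, Builder can produce, in a bounded number of rounds, $m$ unused vertices with $k_0=K$ and $k_1\geq l$. The case $l=K_1$ is then a contradiction.

For $l=1$, run $\Sigma$ $m$ times. For $l+1$, first produce $2mn$ such vertices for $l$. Call the $mn$ that are $\lhd$-least \emph{low} and the others \emph{high}. Now run $\Sigma$ $m$ times, in every round adding an unused low vertex to $C_0$ and an unused high vertex to $C_1$. Orderer must put the new vertex below the low one, or it would have $k_0\geq K+1$. It is therefore below the high one and has $k_1\geq l+1$. The last vertices of the $m$ runs are as required.
\end{proof}

\begin{lem}\label{lem:forest}
The family $\mathcal F$ is closed.
\end{lem}

\begin{proof}
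Let $S^0,S^1\in\mathcal F$ and choose $K_j$ greater than the height of $S^j$. Builder follows Lemma \ref{lem:label} in an imagined label game with the same order $\lhd$. Meanwhile he builds a forest $H$ and plays $r=p_H$.

Call a thread $(u_0,\dots,u_{k-1};\alpha)$ \emph{free} if $i\mapsto u_i$ is a color preserving isomorphism from $G_\alpha\res k$ onto an induced subgraph of the current $H$, and takes roots of $G_\alpha\res k$ to roots of $H$. The \emph{territory} of $v$ consists of $v$ and the territories of the vertices used in round $v$. Distinct unused vertices have disjoint territories. Builder maintains, for each unused $u$ and each $j$, a free $j$-thread $\theta_j(u)$ of length $k_j(u)$ which ends at $u$ and lies in the territory of $u$.

In round $v$, consider each $u\in C_j$, with $\theta_j(u)=(u_0,\dots,u_{k-1};\alpha)$. For each edge $i\to k$ of $G_\alpha$, Builder adds an edge $u_i\to v$ of the same color. Here $i$ is a root of $G_\alpha\res k$, so $u_i$ was a root of $H$. The threads considered lie in disjoint territories. Thus $H$ remains a forest. By freeness, the directed path from any $u_i$ to its old root stays in its thread. So each thread considered is held, and if it is hit then the thread created from it is free.

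Let $\theta_j(v)$ be the thread created from a longest hit thread among the empty $j$-thread and the $\theta_j(u)$ with $u\in C_j$. It is free, has length $k_j(v)$, and lies in the territory of $v$. The threads of the other unused vertices are unaffected. Since no $j$-thread can have length $K_j$, Orderer must fail to complete some round. Every pattern played is that of a forest, so the scheme of this strategy is in $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp}]
The family $\mathcal F$ is computable and contains the one step schemes. Let $c$ be given by Lemma \ref{lem:ground} with $Z=\emptyset$, let $\lambda$ be its limit, and let $M$ be its first order. In either order of a forest, the elements above a given element form a chain, so $\mathbf N$ is omitted. Substitution preserves this, since $\mathbf N$ is not a nontrivial substitution. Hence both orders of $c$ are series-parallel.

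Using Lemmas \ref{lem:ads}, \ref{lem:random} and \ref{lem:forest}, build $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$ so that $\lambda$ is $\mathcal F$-generic over each $Z_n$, and every instance of $\ADS$ or $\WWKL$ computable from some $Z_n$ has a solution computable from a later one. The ideal $\mathcal I$ that they generate satisfies $\ADS+\WWKL$. By Lemma \ref{lem:nosol}, it contains no solution to $M$.
\end{proof}

\section{$\ADS$ implies $\CAC$ when a series-parallel poset is omitted}\label{sec:pos}

We prove Theorem \ref{thm:pos} by induction on the construction of $P$. Le Hou\'erou and Patey \cite{LP} use an induction of this kind for linear orders omitting a separable permutation. The parallel step needs an additional argument for posets, which reduces it to trees.

We work in a model of $\RCA+\ADS$. It satisfies $B\Sigma^0_2$, and hence the infinite pigeonhole principle \cite{HS}. By $\ADS$, any linear order on an infinite set of numbers agrees with $<$ or with $>$ on an infinite subset. The first lemma is a form of the result of \cite{CGP} on trees; we include a proof.

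\begin{lem}\label{lem:tree}
Let $\sqsubset$ be a strict partial order on $\mathbb N$, contained in $<$, in which the predecessors of each element form a chain. Then $\sqsubset$ has a solution.
\end{lem}

\begin{proof}
Identify $x$ with the increasing list of the elements $\sqsubseteq x$, and order these lists lexicographically, with initial segments first. The resulting linear order $<_L$ extends $\sqsubset$, and each set $\{y:x\sqsubseteq y\}$ is a $<_L$-interval. Take an infinite $Y$ on which $<_L$ agrees with $<$ or with $>$. In the second case $Y$ is an antichain.

In the first case, if $x<y<z$ are in $Y$ and $x\not\sqsubset y$, then $x\not\sqsubset z$. If there are such pairs $x<y$ with $x$ arbitrarily large, search for pairs with $x_0<y_0<x_1<y_1<\cdots$. The $x_i$ form an antichain. Otherwise a tail of $Y$ is a chain.
\end{proof}

Let $M$ be an infinite poset with no solution. We show that $M$ contains each standard finite series-parallel poset. Apply $\ADS$ to a linear extension of $M$, which exists in $\RCA$. Passing to an infinite subset, and to the dual if necessary, we may assume that $x\prec y$ implies $x<y$. This is harmless because duals of series-parallel posets are series-parallel.

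Call a finite poset \emph{unavoidable} if every infinite subset of $M$ contains a copy of it, and write $Q^+$ for $Q\oplus\mathbf 1$.

\begin{lem}\label{lem:bottom}
If $Q$ is unavoidable, so is $\mathbf 1\oplus Q$.
\end{lem}

\begin{proof}
It suffices to show that each infinite $X$ has an element with infinitely many elements of $X$ above it. If not, then by $B\Sigma^0_2$ only finitely many elements of $X$ are above some member of any given finite subset of $X$. A greedy search then produces an infinite antichain.
\end{proof}

\begin{lem}\label{lem:step}
If $Q^+$ and $R^+$ are unavoidable, so are $(Q\oplus R)^+$ and $(Q\parallel R)^+$.
\end{lem}

\begin{proof}
Let $X$ be infinite. Search for copies $E_0<E_1<\cdots$ of $Q^+$ in $X$, and let $Y$ be the set of their top elements. By Lemma \ref{lem:bottom}, $Y$ contains a copy of $\mathbf 1\oplus R^+$. Replacing its bottom element, which is the top of some $E_i$, by the rest of $E_i$ gives a copy of $(Q\oplus R)^+$.

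Now suppose $X$ omits $(Q\parallel R)^+$. Then $Y$ has the following property.
\begin{itemize}
\item[$(\dagger)$] If $R'\subseteq Y$ is a copy of $R$, $u\in Y$, $R'<u$, and some $z\in Y$ is strictly above all of $R'\cup\{u\}$, then some element of $R'$ is below $u$.
\end{itemize}
To see this, suppose no element of $R'$ is below $u$. Let $u$ be the top of $E_i$, and put $Q'=E_i\setminus\{u\}$. No element of $Q'$ is below an element of $R'$, because $R'<Q'$. No element of $R'$ is below an element of $Q'$, because it would be below $u$. So $Q'\cup R'\cup\{z\}$ is a copy of $(Q\parallel R)^+$, a contradiction.

Next search for copies $F_0<F_1<\cdots$ of $\mathbf 1\oplus R^+$ in $Y$ such that all elements of $F_j$ have the same predecessors in $\bigcup_{i<j}F_i$. The search succeeds at each step by the pigeonhole principle and Lemma \ref{lem:bottom}. Let $b_i$ and $t_i$ be the bottom and top of $F_i$. For $i<j$, define
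\[
i\ll j\iff b_i\prec u\text{ for every }u\in Y\text{ with }F_i<u\text{ and }u\preceq b_j.
\]
The quantifier is bounded, so this relation exists. It has three properties.
\begin{enumerate}
\item[(1)] If $i\ll j$, then $b_i\prec b_j$. Take $u=b_j$.
\item[(2)] If $i<i'$, $i\ll j$ and $i'\ll j$, then $i\ll i'$. Indeed $b_{i'}\prec b_j$ by (1).
\item[(3)] If $t_i\prec t_j$, then $i\ll j$. Let $u\in Y$ satisfy $F_i<u$ and $u\preceq b_j$, and apply $(\dagger)$ with $R'=F_i\setminus\{b_i,t_i\}$ and $z=t_j$. Some element of $R'$ is below $u$, so $b_i\prec u$.
\end{enumerate}
(In (3), $z$ is above $R'$ because $t_i\prec t_j$, and above $u$ because $b_j\prec t_j$.)

Let the \emph{parent} of $j$ be the largest $i$ with $i\ll j$, if there is one, and let $\sqsubset$ be the resulting strict ancestor relation. By (2) and induction on $j$, $i\ll j$ implies $i\sqsubset j$. By (1), $i\sqsubset j$ implies $b_i\prec b_j$. Lemma \ref{lem:tree} gives a solution $I$ to $\sqsubset$. If $I$ is a chain, then $\{b_i:i\in I\}$ is a chain in $M$. If $I$ is an antichain, then $\{t_i:i\in I\}$ is an antichain in $M$ by (3). Either way $M$ has a solution, a contradiction.
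\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Lemma \ref{lem:bottom}, $\mathbf 1^+$ is unavoidable. By Lemma \ref{lem:step} and external induction, $P^+$ is unavoidable for every finite series-parallel $P$. So an infinite poset with no solution cannot omit $P$.
\end{proof}

\section{$\ADS+\WKL$ does not imply $\SCAC$ for posets of slowly growing dimension}\label{sec:wkl}

Builder's strategy in Lemma \ref{lem:forest} depends on Orderer's moves. Different paths through a binary tree may give different moves, so to add $\WKL$ we need strategies which ignore Orderer altogether. We obtain them from hypergraphs of large girth.

\subsection{Iteration forcing}

Let $\mathcal K$ be a class of finite patterns closed under taking subpatterns. Let $\mathcal O(\mathcal K)$ be the family of schemes in which $p_\alpha$ belongs to $\mathcal K$ and depends only on $|\alpha|$. The compactness argument in the next lemma follows Towsner's treatment of $\WKL$ \cite{Tow}.

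\begin{lem}\label{lem:wkl}
If $\lambda$ is $\mathcal O(\mathcal K)$-generic over $Z$, then every nonempty $\Pi^{0,Z}_1$ class $\mathcal P\subseteq2^\omega$ has a member $Y$ such that $\lambda$ is $\mathcal O(\mathcal K)$-generic over $Z\oplus Y$.
\end{lem}

\begin{proof}
Let $W$ be an oracle $S$-test with $S\in\mathcal O(\mathcal K)$. It suffices to find a nonempty $\Pi^{0,Z}_1$ subclass of $\mathcal P$ on which $\lambda$ passes $W[Y]$, since we can then treat the oracle tests in turn and intersect the classes. If $\lambda$ passes $W[Y]$ for even one $Y\in\mathcal P$, there is such a subclass: fix a string putting a correct nonextendible $\nu$ into $W[Y]$, and require that no immediate successor of $\nu$ with last set above the relevant bound ever appear. So suppose $\lambda$ passes $W[Y]$ for no $Y\in\mathcal P$.

Let $T\in\mathcal O(\mathcal K)$ be a single longest branch of $S$. Define a $Z$-c.e.\ $T$-test $U$ by requiring $w_u$ to list finitely many pairs $(\rho,\nu)$ such that the strings $\rho$ cover $\mathcal P$, each $\nu\in W[\rho]$ has length $u+1$, and the $i$-th set of $\nu$ is contained in $F_i$ for $i\leq u$. To the empty sequence we assign the list containing only $(\langle\rangle,\langle\rangle)$.

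Let $\mu\in U$ be correct, and fix $t$. Since $d_\alpha$ depends only on $|\alpha|$, every $\nu$ in the last list of $\mu$ is correct. So for each $Y\in\mathcal P$, $W[Y]$ contains an immediate successor of a listed $\nu$ with last set $>t$. In particular, $|\mu|$ is less than the height of $T$. By compactness, finitely many witnessing pairs cover $\mathcal P$, and they give a successor of $\mu$ with last set $>t$. Thus $\lambda$ does not pass $U$, a contradiction.
\end{proof}

A linear order is \emph{monotone} on a set of numbers if it agrees there with $<$ or with $>$. Write $r\to p$ if every linear order on the domain of $r$ is monotone on some copy of $p$ in $r$.

\begin{lem}\label{lem:closed}
Suppose $r_0,r_1,\dots$ are finite patterns with $r_{m+1}\to r_m$ for all $m$, and $\mathcal K$ is the class of their subpatterns. Then $\mathcal O(\mathcal K)$ is closed.
\end{lem}

\begin{proof}
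Let $S^j\in\mathcal O(\mathcal K)$ have height $\ell_j$, and let $p^j$ be its pattern at that height. Choose $m$ such that $r_m$ contains copies of $p^0$ and $p^1$. Builder plays $r_{m+1}$ one vertex at a time.

Suppose Orderer completes all these rounds. Then $\lhd$ is monotone on a copy of $r_m$. So for some $j$ there is a copy $u_0<\dots<u_{\ell_j}$ of $p^j$ on which $\lhd$ agrees with $<$ (if $j=0$) or with $>$ (if $j=1$). By induction on $k\leq\ell_j$, a $j$-thread with vertices $u_0,\dots,u_{k-1}$ exists and is hit in round $u_k$. This produces a $j$-thread of length $\ell_j+1$, which is impossible. So the strategy wins, and its scheme is in $\mathcal O(\mathcal K)$.
\end{proof}

\subsection{Ground construction}

The next lemma uses the probabilistic method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}. We need the height and the degree to be bounded independently of the girth. A \emph{cycle of length $\ell\geq2$} in a hypergraph consists of distinct vertices $v_i$ and distinct hyperedges $e_i$, indexed modulo $\ell$, with $v_i,v_{i+1}\in e_i$.

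\begin{lem}\label{lem:hyper}
From $k\geq2$ one can compute $N$ and $\Delta$ such that for every $g$ there is a $k$-uniform hypergraph on a finite initial segment of $\omega$ with the following properties.
\begin{enumerate}
\item[(1)] The vertices split into $N$ consecutive intervals, called levels, and each hyperedge meets each level at most once.
\item[(2)] Each vertex lies in at most $\Delta$ hyperedges.
\item[(3)] There is no cycle of length at most $g$.
\item[(4)] Every linear order on the vertices is monotone on some hyperedge.
\end{enumerate}
\end{lem}

\begin{proof}
Put $N=(k-1)^2+1$ and $K=N^3$. Fix an integer $C\geq8$ with $C/16>N\ln K$, and put $a=CN^{k-1}$ and $\Delta=4N(a^2+a)$. Take $N$ levels of size $m$, where $m$ is a large multiple of $K$. A \emph{candidate} is a $k$-set meeting each level at most once. A \emph{labeling} is a map $f$ from the vertices to $\{1,\dots,K\}$ taking each value $Nm/K$ times.

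Fix a labeling $f$ and pick one vertex at random from each level. Two given picks have the same label with probability at most $N/K$. So all labels are distinct with probability at least $1/2$. In that case, by the Erd\H{o}s--Szekeres theorem, the picks include a candidate on which $f$ is strictly monotone. Each candidate lies in $m^{N-k}$ of the possible outcomes, so $f$ is strictly monotone on at least $m^k/2$ candidates.

Select each candidate independently with probability $q=Cm^{1-k}$. By Chernoff's bound, the probability that $f$ is strictly monotone on fewer than $Cm/4$ selected candidates is at most $e^{-Cm/16}$. There are at most $K^{Nm}$ labelings. So with probability tending to $1$, every labeling is strictly monotone on at least $2m$ selected candidates.

The degree of each vertex is binomial with mean at most $a$. The number of selected candidates through vertices of degree greater than $\Delta$ is at most $\sum_v\deg(v)^2/\Delta$, whose expectation is at most $m/4$. So this number is at most $m$ with probability at least $3/4$. The expected number of cycles of length $\ell$ is at most
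\[
(Nm)^\ell\big((Nm)^{k-2}q\big)^\ell=a^\ell .
\]
So with probability tending to $1$ there are fewer than $m$ cycles of length at most $g$.

Take a selection with all three properties. Deleting fewer than $2m$ candidates secures (2) and (3), and every labeling remains strictly monotone on some hyperedge. For (4), cut the given linear order into $K$ intervals of equal size and label them in order.
\end{proof}

We use three facts about dimension. A \emph{block} of a graph is a maximal $2$-connected subgraph, a bridge or an isolated vertex.
\begin{itemize}
\item[(D1)] The dimension of a substitution is the maximum of the dimensions of the posets involved \cite{Tro}.
\item[(D2)] If $d\geq1$ and every block of the cover graph of a finite poset induces a subposet of dimension at most $d$, then the poset has dimension at most $d+2$. This is the theorem of Trotter, Walczak and Wang \cite{TWW}.
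\item[(D3)] If all the sets ${\downarrow}x=\{y:y\preceq x\}$ and ${\uparrow}x=\{y:x\preceq y\}$ have at most $q$ elements, then the dimension is at most $2q^2$.
\end{itemize}
To see (D3), note that each ${\downarrow}x$ meets ${\downarrow}y$ for at most $q^2$ elements $y$, counting $x$. So the poset splits into $q^2$ classes in each of which the sets ${\downarrow}x$ are disjoint. For each class, take two linear extensions that begin by listing these sets one after another, in opposite orders. If $y\not\preceq x$, then $y$ follows $x$ in one of the two extensions for the class of $x$.

Fix $h$ as in Theorem \ref{thm:wkl}. We regard any subgraph of a diagram as a poset under reachability, ignoring colors. Since directed paths are unique, the subgraph is the cover graph of this poset. Directed paths may consist of a single vertex.

\begin{defn}
A diagram is \emph{$h$-sparse} if for every $n\geq1$, every block of every union of at most $n^2$ of its directed paths has dimension at most $h(n)-2$.
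\end{defn}

\begin{lem}\label{lem:sparse}
From an $h$-sparse diagram $G$ with at least two vertices, one can $h$-computably find an $h$-sparse diagram $G'$ with $p_{G'}\to p_G$.
\end{lem}

\begin{proof}
Let $G$ have $k$ vertices and take $N$ and $\Delta$ from Lemma \ref{lem:hyper}. Put $q=(\Delta k)^N$, choose $n_0\geq2$ with $h(n_0)\geq2q^2+2$, and put $g=n_0^2N$. Search for a hypergraph as in Lemma \ref{lem:hyper}. Form $G'$ by placing a copy of $G$ on each hyperedge, preserving $<$. Two hyperedges share at most one vertex, so each edge of $G'$ belongs to exactly one copy. Every directed path has fewer than $N$ edges.

We claim that if an undirected path of $G'$ has fewer than $g$ edges and both of its ends lie in a hyperedge $e$, then it is contained in the copy on $e$. If not, it has a nontrivial subpath with both ends in $e$ and no edge in that copy. Cut the subpath into maximal pieces that each lie in one copy. The ends of the pieces and their hyperedges, followed by $e$, form a closed walk without backtracking in the incidence graph of the hypergraph. The walk has length at most $2g$, so the hypergraph has a cycle of length at most $g$, a contradiction.

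By the claim, every cycle of $G'$ with at most $g$ edges lies in one copy. Two distinct directed paths with the same ends would contain two internally disjoint ones, forming such a cycle. This cannot happen inside a copy of $G$, so $G'$ is a diagram. The claim also shows that a directed path meets each copy in a directed path or not at all, and that $p_{G'}$ restricts to a copy of $p_G$ on each hyperedge. Hence $p_{G'}\to p_G$.

Now let $B$ be a block of a union $J$ of at most $n^2$ directed paths of $G'$. Suppose first that $n\geq n_0$. The degrees in $G'$ are at most $\Delta k$, so each vertex reaches, and is reached from, at most $q$ vertices. By (D3), $\dim B\leq2q^2\leq h(n)-2$.

Suppose instead that $n<n_0$, so $J$ has fewer than $g$ edges. If $B$ is a vertex or an edge, it has dimension $1$. Otherwise any two edges of $B$ lie on a common cycle, so $B$ lies in one copy of $G$. Then $B$ is a block of the intersection of $J$ with that copy, which is a union of at most $n^2$ directed paths. Since $G$ is $h$-sparse, $\dim B\leq h(n)-2$.
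\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wkl}]
Let $G_0$ be the path $0\to1\to2$ with edges colored $1$ and $2$. It is $h$-sparse, and its pattern uses all three colors. Obtain $G_{m+1}$ from $G_m$ by Lemma \ref{lem:sparse}, and let $\mathcal K$ be the class of subpatterns of the $p_{G_m}$. The family $\mathcal O(\mathcal K)$ is $h$-c.e., contains the one step schemes, and is closed by Lemma \ref{lem:closed}. Let $c\leq_Th$ be given by Lemma \ref{lem:ground}, and let $M$ be its first order.

Starting from $Z_0=h$, build an ideal as in the proof of Theorem \ref{thm:sp}, now using Lemmas \ref{lem:ads} and \ref{lem:wkl}. It contains $M$ and satisfies $\ADS+\WKL$. By Lemma \ref{lem:nosol}, it contains no solution to $M$.

It remains to examine the finite subposets. Let $X$ be an $n$ element subposet of the $i$-th order of some $p_{G_m}$. Let $J$ be the union of the points of $X$ and the directed paths of color $i$ joining its comparable pairs. Then $J$ is a union of at most $n^2$ directed paths, and $X$ is a subposet of $J$. By sparseness and (D2), $\dim X\leq h(n)$. If $h(n)=3$, then each block of $J$ is a chain. The cover graph of a chain has no cycle, so $J$ is acyclic.

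By Lemma \ref{lem:ground}, an $n$ element subposet of either order of $c$ is obtained by iterated substitution from antichains and posets $X$ as above, each with at most $n$ elements. Since $h$ is nondecreasing, (D1) shows that it has dimension at most $h(n)$. If $h(n)=3$, it is tree-like.
\end{proof}

\section{Conclusion}

Corollary \ref{cor:class} settles every hereditary class over $\omega$-models of $\ADS$. With $\WKL$ added, our results are sharp for the growth of the dimension, but they fall short of a classification of forbidden subposets. The principle $\CAC(\Forb(P))$ follows from $\ADS+\WKL$ when $P$ is series-parallel or is $\mathbf N$, and it does not follow unless $P$ is tree-like.

\begin{question}
Does $\ADS+\WKL$ imply $\CAC(\Forb(P))$ for every tree-like $P$?
\end{question}

We also do not know whether the hypothesis $h\geq3$ in Theorem \ref{thm:wkl} can be weakened to $h\geq2$.

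\begin{question}
Is there an $n$ such that $\ADS+\WKL$ implies $\CAC$ for the posets whose $n$ element subposets all have dimension at most $2$?
\end{question}

Finally, our game does not cover Towsner's separation of $\Prod$ from $\SCAC$, so we cannot say whether that separation also has a series-parallel witness.

\begin{question}
Does $\Prod$ imply $\CAC$ for series-parallel posets?
\end{question}

\end{document}
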